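\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Kriging with Misspecified Mat\'ern Smoothness:\\ Exact Rates and Irregular Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the prediction of a Gaussian process of smoothness $\nu_0$ on a bounded region of $\R^d$ by kriging with a correlation function of smoothness $\nu$. For $\nu>\nu_0$, Tuo and Wang bounded the error in terms of the fill distance and the mesh ratio. We replace the mesh ratio by a smaller index, which sees a geometric mean of distances to nearest neighbors, and we show that its exponent cannot be lowered when $d\ge2$ and $\nu>1$. Independent random designs are not quasi-uniform, but on smooth regions we show that they attain the optimal $L_p$ rate $n^{-\nu_0/d}$ for every $\nu>\nu_0$ if and only if $p\le d$. For $\nu<\nu_0$ we close the gap between the known upper and lower bounds. On a smooth region with a quasi-uniform design, the $L_p$ error has order $n^{-\min\{\nu_0,\,\nu+d/2+1/p,\,2\nu+d\}/d}$. We determine the logarithmic factors except at critical parameter values, and the lower bound excludes one one-dimensional kernel.
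\end{abstract}

\textit{keywords}: Gaussian Process Regression, Misspecification, Boundary Effects, Random Designs, Scattered Data Approximation

\section{Introduction}

Kriging reconstructs a function from exact scattered observations by treating it as a sample path of a Gaussian process. The smoothness $\nu_0$ of the process is rarely known, so the predictor is built from a correlation function with some other smoothness $\nu$. One would like to know how much accuracy is lost, and how the loss depends on the design.

Let $h$ be the fill distance and $\rho$ the mesh ratio of a design with $n$ points. The main theorem of Tuo and Wang \cite{TW} bounds the uniform error by $h^{\nu_0}\rho^{\nu-\nu_0}\log^{1/2}(1/h)$ when $\nu>\nu_0$. It follows that the optimal rate is attained under two hypotheses: the design is quasi-uniform, and $\nu\ge\nu_0$. For random designs their bound need not tend to zero. For $\nu<\nu_0$ their upper rate $n^{-\nu/d}$ does not meet their lower rate $n^{-\nu_0/d}$. This article determines how far the two hypotheses can be relaxed.

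Section \ref{sec:form} sets up the problem and Section \ref{sec:main} states the results. Section \ref{sec:tool} describes the main tool, Section \ref{sec:conc} lists what remains open, and Section \ref{sec:proofs} contains the proofs.

\subsection{Summary of the results}

Put $\tau=\nu+d/2$, and define
\[
\nu_p^*=\min\{\tau+1/p,\ 2\tau\},\qquad\quad \alpha=\frac{d\max(\nu,1)}{\nu-\nu_0}\quad(\nu>\nu_0).
\]
Note that $\alpha>d$. Table \ref{tab} compares the new bounds with the earlier ones. The index $\rho_\nu\le\rho$ is defined in Section \ref{sec:cond}. If one close pair is added to a quasi-uniform design and $\nu\ge1$, then $\rho_\nu\asymp\rho^{1/\nu}$.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Case & Rate in \cite{TW} & Rate proved here & Theorem\\
\hline
$\nu>\nu_0$, any design & $h^{\nu_0}\rho^{\nu-\nu_0}$ & $h^{\nu_0}\rho_\nu^{\nu-\nu_0}$ & \ref{th:over}, \ref{th:sharp}\\
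$\nu>\nu_0$, random design, $p=\infty$ & $n^{(\nu-2\nu_0)/d}$ & $n^{-\nu_0/d+1/\alpha+\epsilon}$ & \ref{th:rand}\\
$\nu>\nu_0$, random design, smooth region, $p<\alpha$ & $n^{(\nu-2\nu_0)/d}$ & $n^{-\nu_0/d}$ & \ref{th:rand}\\
$\nu\le\nu_0$, Lipschitz region, $p\ge2$ & $h^\nu$ & $h^{\min(\nu_0,\,\nu+1/2+d/p)}$ & \ref{th:under}\\
$\nu\le\nu_0$, smooth region & $h^\nu$ & $h^{\min(\nu_0,\,\nu_p^*)}$ & \ref{th:under}, \ref{th:exact}\\
\hline
\end{tabular}
\caption{$L_p$ rates, with logarithmic factors omitted. The first two rows need only the assumptions of \cite{TW}. In the other rows the imposed correlation is a Mat\'ern function.}\label{tab}
\end{table}

The last row is exact for quasi-uniform designs. Thus the smoothness may be underestimated by anything less than $d/2$ without affecting the uniform rate. Beyond that amount, the boundary of the region determines the rate.

\subsection{Comparison with related areas}

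\subsubsection{Misspecified Gaussian process regression}
The factor $\rho^{\nu-\nu_0}$ comes from the escape theorem of Narcowich, Ward and Wendland \cite{NWW06}. It also appears in \cite{Teck,WBG} and in the recent account \cite{Wenzel}. The rate $h^\nu$ for $\nu\le\nu_0$ is due to Wang, Tuo and Wu \cite{WTW}, who took their simulations as evidence that it is sharp. Theorem \ref{th:under} shows that it is not sharp for Mat\'ern kernels with $\nu<\nu_0$. Undersmoothing is known to be mild on lattices without boundary; see Stein \cite{Stein} for infinite grids, and Petit \cite{Petit}, who finds the threshold $\nu_0=2\nu+1$ on the circle.

\subsubsection{Superconvergence and boundary effects}
Kernel interpolants converge faster for functions in the range of certain integral operators \cite{Schaback,KSW}, and Wenzel \cite{Wenzel} proves matching inverse and saturation theorems. These range conditions encode boundary conditions, which a stationary process does not satisfy. The closest results to ours are those of Johnson on surface splines of integer order $m$. He showed that the $L_p$ approximation order cannot in general exceed $m+1/p$ \cite{J98}. On smooth regions he proved this order for $1\le p\le2$ \cite{J01,J04}, and the order $m+1/2-d/2+d/p$ for $p>2$ \cite{J01}. Our bound on Lipschitz regions is an analogue of the latter result. Proposition \ref{pr:det} gives the full order $\tau+1/p$ for Mat\'ern interpolation for all $p>1/\tau$, including $p=\infty$. We know of no earlier proof of the full order for interpolation with $p>2$ in dimension $d\ge2$.

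\subsubsection{Irregular designs}
Krieg and Sonnleitner \cite{KS} showed that random points are optimal for many Sobolev approximation problems when the algorithm may be chosen freely. Here the algorithm is a fixed, misspecified interpolant, for which close points cause an instability. Our treatment of close points adapts the Lagrange-type test functions used for Vandermonde matrices with clustered nodes \cite{BDGY,KN}.

\section{Problem formulation}\label{sec:form}

\subsection{Background}
Let $Z$ be a centered stationary Gaussian process on $\R^d$ with unit variance, correlation function $\Psi$ and spectral density $f_\Psi$. It is observed on a design $X=\{x_1,\dots,x_n\}\subset\Omega$. The imposed correlation function $\Phi$, with spectral density $f_\Phi$, defines the interpolant
\[
\cI f(x)=\sum_{j=1}^n u_j(x)f(x_j),\qquad (u_j(x))_j=\big(\Phi(x_j-x_k)\big)_{jk}^{-1}\,\big(\Phi(x-x_k)\big)_k .
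\]
Write $e_f=f-\cI f$. We study
\[
Q(x)=\big(\E\,e_Z(x)^2\big)^{1/2},\qquad \cE_p=\E\,\|e_Z\|_{L_p(\Omega)},\qquad 1\le p\le\infty .
\]
The function $Q$ is called the quasi-power function in \cite{TW}.

\subsection{Notation and conditions}\label{sec:cond}
Let $h=\sup_{x\in\Omega}\dist(x,X)$, $q_X=\frac12\min_{j\ne k}|x_j-x_k|$ and $\rho=h/q_X$. A sequence of designs is quasi-uniform if $\rho$ is bounded, and then $h\asymp q_X\asymp n^{-1/d}$.

Let $r_{j,1}\le r_{j,2}\le\cdots$ be the distances from $x_j$ to the other design points, and let $m=\lfloor\nu\rfloor$. For $\ell>0$ put
\[
A_j(\ell)=\max\Big(1,\frac{\ell}{r_{j,m+1}}\Big)^{\nu-m}\prod_{i=1}^m\max\Big(1,\frac{\ell}{r_{j,i}}\Big),\qquad \rho_\nu=\max_j A_j(h)^{1/\nu}.
\]
Then $1\le\rho_\nu\le\max(1,\rho)$. Roughly, $\rho_\nu$ compares $h$ with the geometric mean of the distances to the $\nu$ nearest neighbors.

\begin{condition}\label{C1} $\Omega$ is the closure of a bounded Lipschitz domain.\end{condition}
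\begin{condition}\label{C2} $f_\Psi(\omega)\asymp(1+|\omega|^2)^{-\tau_0}$, where $\tau_0=\nu_0+d/2$ and $\nu_0>0$.\end{condition}
\begin{condition}\label{C3} $f_\Phi(\omega)\asymp(1+|\omega|^2)^{-\tau}$, where $\tau=\nu+d/2$ and $\nu>0$.\end{condition}
\begin{condition}\label{C4} $\Phi$ is an isotropic Mat\'ern correlation function with smoothness $\nu$.\end{condition}

Conditions \ref{C1}--\ref{C3} are those of \cite{TW} and are always in force. Under Condition \ref{C4} we dilate $\Omega$ so that $f_\Phi$ is proportional to $(1+|\omega|^2)^{-\tau}$. We always assume $h\le h_0$. The constant $h_0\le1/2$, and the constants implied by $\lesssim$ and $\asymp$, may depend on $\Omega,\Phi,\Psi$ and the exponents involved, but not on the design.

Let $b(x)=\dist(x,\partial\Omega)$. Let $\Lambda_p=1$ for $p<\infty$ and $\Lambda_\infty=\log^{1/2}(1/h)$. We call the parameters \emph{critical} in the following three cases:
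\[
p=\infty,\ \nu_0=\tau;\qquad\quad p\tau<1,\ \nu_0=2\tau;\qquad\quad p\tau=1,\ \nu_0\ge2\tau.
\]
The last two occur only if $d=1$ and $\nu\le1/2$.

\section{Main results}\label{sec:main}

We state the bounds in expectation. They all have sub-Gaussian tails, since Gaussian concentration gives
\[
\PP\big(\|e_Z\|_{L_p(\Omega)}>\cE_p+t\big)\le\exp\big\{-t^2/(2\|Q\|^2_{L_p(\Omega)})\big\},
\]
and $\|Q\|_{L_p(\Omega)}\lesssim\cE_p$.

\subsection{Bounds for oversmoothed correlation functions}

The first theorem strengthens the main theorem of \cite{TW} under the same assumptions.

\begin{theorem}\label{th:over}
Let $\nu>\nu_0$ and $1\le p\le\infty$. For every design,
\[
\sup_{x\in\Omega}Q(x)\lesssim h^{\nu_0}\rho_\nu^{\nu-\nu_0},\qquad \cE_p\lesssim h^{\nu_0}\rho_\nu^{\nu-\nu_0}\Lambda_p .
\]
\end{theorem}

The bound is attained, including the logarithm. In particular, no bound in terms of $h$ and $\rho$ alone improves on \cite{TW} when $d\ge2$ and $\nu>1$.

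\begin{theorem}\label{th:sharp}
Let $d\ge2$ and $\nu>\max(1,\nu_0)$. There is $c>0$ such that, whenever $\ell\le c$ and $0<q\le c\ell$, some design has $h\asymp\ell$, $\rho\asymp\rho_\nu\asymp\ell/q$, and
$\cE_p\asymp h^{\nu_0}\rho^{\nu-\nu_0}\Lambda_p$ for all $1\le p\le\infty$.
\end{theorem}

\subsection{Bounds for undersmoothed correlation functions, and exact rates}

The next bounds involve no mesh ratio.

\begin{theorem}\label{th:under}
Suppose Condition \ref{C4} holds and $\nu\le\nu_0$. The following hold for every design.
\begin{enumerate}
\item[(a)] If $2\le p\le\infty$ and $\nu_0\ne\nu+1/2+d/p$, then $\cE_p\lesssim h^{\min(\nu_0,\,\nu+1/2+d/p)}\Lambda_p$.
\item[(b)] If $\partial\Omega$ is $C^\infty$, $1\le p\le\infty$ and the parameters are not critical, then
\[
\cE_p\lesssim\begin{cases}h^{\nu_0}\log^{1/2}(1/h)&\text{if }p=\infty\text{ and }\nu_0<\tau,\\ h^{\min(\nu_0,\nu_p^*)}&\text{otherwise.}\end{cases}
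\]
For critical parameters, $\cE_p\lesssim h^{\nu_p^*-\epsilon}$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:exact}
Suppose Condition \ref{C4} holds, $(d,\nu)\ne(1,1/2)$, and the designs are quasi-uniform. Let $\nu_0>0$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\partial\Omega$ is $C^\infty$, $1\le p\le\infty$ and the parameters are not critical, then
\[
\cE_p\asymp\begin{cases}n^{-\nu_0/d}\sqrt{\log n}&\text{if }p=\infty\text{ and }\nu_0<\tau,\\ n^{-\min(\nu_0,\nu_p^*)/d}&\text{otherwise.}\end{cases}
\]
For critical parameters, $\cE_p=n^{-\nu_p^*/d+o(1)}$.
\item[(b)] If $\partial\Omega$ is $C^\infty$ near at least one point, as for a cube, and $\nu_0\ne\tau+1/2$, then $\cE_2\asymp n^{-\min(\nu_0,\tau+1/2)/d}$.
\end{enumerate}
\end{theorem}

The excluded kernel is the exponential kernel on an interval. It has no boundary effect if both endpoints belong to the design.

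\subsection{Random designs, and an example}

\begin{theorem}\label{th:rand}
Let $x_1,\dots,x_n$ be independent of each other and of $Z$, with a common density bounded above and below by positive constants on $\Omega$.
\begin{enumerate}
\item[(a)] If $\nu>\nu_0$, then $\|e_Z\|_{L_\infty(\Omega)}=O_\PP(n^{-\nu_0/d+1/\alpha+\epsilon})$ for every $\epsilon>0$.
\item[(b)] Suppose Condition \ref{C4} holds and $1\le p<\infty$. Then $\|e_Z\|_{L_p(\Omega)}=O_\PP(n^{-\nu_0/d})$ in each of these cases:
\begin{itemize}
\item $\nu>\nu_0$, $p<\alpha$, and either $p\le2$ or $\partial\Omega$ is $C^1$;
\item $\nu\le\nu_0<\nu_p^*$, and $\partial\Omega$ is $C^1$.
\end{itemize}
\item[(c)] If $\nu>1>\nu_0$ and $p>d/(1-\nu_0)$, then $\|e_Z\|_{L_p(\Omega)}$ is not $O_\PP(n^{-\nu_0/d})$.
\end{enumerate}
\end{theorem}

Since $\alpha>d$, on a $C^1$ region random designs are optimal in $L_p$ for all pairs $\nu>\nu_0$ exactly when $p\le d$. On any Lipschitz region with $d\ge2$, they are optimal in $L_2$ for all such pairs.

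As an example, take uniform random points in $[0,1]$. The bound in \cite{TW} is $n^{\nu-2\nu_0}$ up to logarithms. It diverges for $(\nu_0,\nu)=(1.1,2.8)$ and $(1.5,3.5)$, and the simulations there led the authors to suspect inconsistency. Part (a) gives the uniform rates $O_\PP(n^{-0.49})$ and $O_\PP(n^{-0.92})$ in these two cases. More generally, kriging with a random design is uniformly consistent for every $\nu>\nu_0$ as soon as $\nu_0\ge1$.

\section{Discussion of the main tool}\label{sec:tool}

For $s\in\R$ and $r>0$ put
\[
\|g\|_{s,r}^2=(2\pi)^{-d}\int(r^{-2}+|\xi|^2)^s|\hat g(\xi)|^2\,d\xi,\qquad \|g\|_s=\|g\|_{s,1}.
\]
Thus $\|\cdot\|_s$ is the norm of the Sobolev space $H^s=H^s(\R^d)$. Assume Condition \ref{C4} in this section. Let
\[
L=(1-\Delta)^\tau,\qquad a(u,v)=\langle Lu,v\rangle,\qquad V_X=\{v\in H^\tau: v=0\text{ on }X\}.
\]
For $f\in H^\tau$, the error $e_f$ is the $a$-orthogonal projection of $f$ onto $V_X$. It therefore solves a Dirichlet problem for $L$ on $\R^d\setminus X$. The classical analysis uses only the total energy $\|e_f\|_\tau$. Our tool says that, viewed from a point $x$, energy at larger distances is discounted.

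Put $\tau_\Omega=\tau$ if $\partial\Omega$ is $C^1$, and $\tau_\Omega=\nu+1/2$ otherwise. For $x\in\Omega$, $u\in V_X$ and exponents $\gamma\le\gamma'$, define
\begin{align*}
W(r)&=r^{\gamma'}(r+b(x))^{\gamma-\gamma'},\\
M(r)&=\sup\{a(u,v):v\in V_X,\ \operatorname{supp}v\subset B(x,r),\ \|v\|_\tau\le1\}.
\end{align*}

\begin{proposition}\label{pr:loc}
Let $0<\gamma<\tau_\Omega$ and $\gamma\le\gamma'<2\tau$. There is $\eta\in(0,1)$ with the following property. Suppose $x\in\Omega$, $0<\ell\le r_0\le1$, and
\begin{equation}\label{eq:dense}
\dist(y,X)\le\eta\max(r_0,|y-x|)\quad\text{for all }y\in\Omega.
\end{equation}
Then every $u\in V_X$ satisfies
\[
|u(x)|\lesssim\Big(\frac{r_0}{\ell}\Big)^{\gamma'}W(\ell)\Big\{\|u\|_\tau+\sup_{\ell\le r\le1}\frac{r^\nu M(r)}{W(r)}\Big\}.
\]
\end{proposition}

The choice $\ell=h$, $r_0=h/\eta$ is always admissible. The proof follows the compactness method of Avellaneda and Lin \cite{AL}, in the blow-up form that Ros-Oton and Serra \cite{RS} used for nonlocal equations. We also use the translation argument of Savar\'e \cite{Sav}; see \cite{BN} for its fractional version. Combined with Grubb's boundary regularity theorem \cite{Grubb}, the proposition gives the profile of the error near the boundary. Here $C^s$ is the H\"older--Zygmund space on $\R^d$.

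\begin{proposition}\label{pr:det}
Suppose $\partial\Omega$ is $C^\infty$, and let $x\in\Omega$.
\begin{enumerate}
\item[(i)] If $s>\tau$ and $\epsilon>0$, then $|e_f(x)|\lesssim\big\{h^{s-\epsilon}+h^{2\tau}(h+b(x))^{-\tau}\big\}\|f\|_{C^s}$. The first term can be omitted if $s>2\tau$.
\item[(ii)] If $\tau<\nu_0<2\tau$, then $Q(x)\lesssim h^{\nu_0}+h^{2\tau}(h+b(x))^{-\tau}$.
\end{enumerate}
\end{proposition}

\section{Concluding remarks}\label{sec:conc}

On a smooth region with a quasi-uniform design, the optimal rate is attained when $\nu_0<\nu_p^*$ and, apart from the exponential kernel on an interval, lost when $\nu_0>\nu_p^*$. Quasi-uniformity is not needed in $L_p$ for $p\le d$, in the sense that random designs do as well.

Several questions remain. We have not determined the logarithmic factors at critical parameters, or the exact uniform rate on regions with corners. Theorem \ref{th:sharp} does not cover $d=1$ or $\nu\le1$. We do not claim that the exponent $\alpha$ in Theorem \ref{th:rand} is optimal for each fixed pair $(\nu,\nu_0)$, although part (c) shows that it is sharp in the limit $\nu\downarrow1$ when $\nu_0<1$.

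\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Write $B_r=B(0,r)$. Fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $B_1$ and is supported in $B_2$, and put $\tilde\chi=\chi(\cdot/3)$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] (Sampling inequality \cite{NWW05,ALT}.) If $v\in H^\tau$ vanishes on $X$, then $\|v\|_{L_2(\Omega)}\lesssim h^\tau\|v\|_\tau$ and $\|v\|_{L_\infty(\Omega)}\lesssim h^\nu\|v\|_\tau$.
\item[(F2)] (Poincar\'e inequality.) Let $v$ be supported in a ball of radius $r\lesssim1$, and let $s\ge0$. Then $\|v\|_{s'}\lesssim r^{s-s'}\|v\|_s$ for $-d/2<s'\le s$, and $\|v\|_{L_1}\lesssim r^{s+d/2}\|v\|_s$. Also, $\|v\|_s$ is equivalent to the homogeneous seminorm.
\item[(F3)] If $s\ge0$ and the supports of the $v_j$ have bounded overlap, then $\|\sum v_j\|_{s,r}^2\lesssim\sum\|v_j\|_{s,r}^2$. This is clear from the Slobodeckij form of the norm.
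\end{enumerate}

Put $\mu_x=\sum_ju_j(x)\delta_{x_j}$ and $\lambda_x=\delta_x-\mu_x$, so that $e_f(x)=\lambda_x(f)$. By Condition \ref{C2}, $Q(x)\asymp\|\lambda_x\|_{-\tau_0}$, and the standard deviation of $e_Z(x)-e_Z(x')$ is comparable to $\|\lambda_x-\lambda_{x'}\|_{-\tau_0}$. By Condition \ref{C3}, $\cI$ is an orthogonal projection for an equivalent inner product on $H^\tau$. With $\vartheta=\min(\nu,\nu_0,1/2)$, this and (F1) give
\begin{equation}\label{eq:basic}
\|\lambda_x\|_{-\tau}\lesssim h^\nu,\qquad \|\mu_x-\mu_{x'}\|_{-\tau}+\|\delta_x-\delta_{x'}\|_{-\tau_0}\lesssim|x-x'|^\vartheta .
\end{equation}

Jensen's inequality and the formula for Gaussian moments give
\begin{equation}\label{eq:gauss}
\|Q\|_{L_p(\Omega)}\lesssim\cE_p\quad(p\le\infty),\qquad\quad \cE_p\lesssim\|Q\|_{L_p(\Omega)}\quad(p<\infty).
\end{equation}
If $Q\le D$ on $\Omega$ and $\|\lambda_x-\lambda_{x'}\|_{-\tau_0}\le K|x-x'|^\vartheta$, then Dudley's entropy bound gives
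\begin{equation}\label{eq:dudley}
\cE_\infty\lesssim D\log^{1/2}(2+K/D).
\end{equation}
When $\nu\le\nu_0$, we may take $K\asymp1$ by \eqref{eq:basic}.

\subsection{Oversmoothed correlation functions}

Let $\nu>\nu_0$ in this subsection. Splitting the Fourier integral at $|\xi|=1/t$ shows that
\begin{equation}\label{eq:split}
\|\mu\|_{-\tau_0,r}\lesssim\|\mu\|_{-\tau_0,t}+t^{\nu_0-\nu}\|\mu\|_{-\tau,r},\qquad 0<t\le r.
\end{equation}

\begin{lemma}\label{lem:bern}
Let $\mu=\sum_{j\in J}c_j\delta_{x_j}$, and suppose $A_j(\ell)\le A$ for $j\in J$. Put $q=\ell A^{-1/\nu}$. Then $\|\mu\|_{-\tau_0,r}\lesssim q^{\nu_0-\nu}\|\mu\|_{-\tau,r}$ for all $r\ge\ell$.
\end{lemma}

\begin{proof}
Let $t_j=\min(\ell,r_{j,m+1})$. Since $A_j(\ell)\ge(\ell/t_j)^\nu$, we have $t_j\ge q$ for $j\in J$. The open ball $B(x_j,t_j)$ contains at most $m$ other design points. Hence no point lies in more than $m+1$ of the balls $B(x_j,t_j/2)$: among those containing it, the one with the largest $t_j$ has all the other centers within $B(x_j,t_j)$. Define
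\[
\phi_j(y)=\chi\Big(\frac{4(y-x_j)}{t_j}\Big)\prod_{i:\ 0<|x_i-x_j|<t_j}\frac{(y-x_i)\cdot(x_j-x_i)}{|x_j-x_i|^2}.
\]
Then $\phi_j(x_i)=\delta_{ij}$. By scaling,
\[
\|\phi_j\|_{\tau,\ell}\lesssim t_j^{-\nu}\prod_{i\le m}\max(1,t_j/r_{j,i})=\ell^{-\nu}A_j(\ell)\le q^{-\nu}.
\]
Applying $\mu$ to $\sum c_j\phi_j$ and using (F3), we get $(\sum c_j^2)^{1/2}\lesssim q^{-\nu}\|\mu\|_{-\tau,\ell}$. The Sobolev embedding on the balls $B(x_j,q/2)$, which have bounded overlap, gives $\sum_{j\in J}g(x_j)^2\lesssim q^{2\nu_0}\|g\|_{\tau_0,q}^2$. Therefore
\[
\|\mu\|_{-\tau_0,q}\lesssim q^{\nu_0-\nu}\|\mu\|_{-\tau,\ell}\le q^{\nu_0-\nu}\|\mu\|_{-\tau,r}.
\]
Now apply \eqref{eq:split} with $t=q$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:over}}
Take $\ell=h$ and $q=h/\rho_\nu$, and put $D=h^\nu q^{\nu_0-\nu}=h^{\nu_0}\rho_\nu^{\nu-\nu_0}$. Note that $\|\delta_x\|_{-\tau,h}\asymp h^\nu$ and $\|\delta_x\|_{-\tau_0,h}\asymp h^{\nu_0}$. By \eqref{eq:basic}, $\|\mu_x\|_{-\tau,h}\lesssim h^\nu$. So \eqref{eq:split} and Lemma \ref{lem:bern} give
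\[
Q(x)\lesssim\|\lambda_x\|_{-\tau_0,h}+h^{\nu_0}\lesssim\|\mu_x\|_{-\tau_0,h}+h^{\nu_0}\lesssim D .
\]
The lemma with $r=1$, applied to $\mu_x-\mu_{x'}$, shows that \eqref{eq:dudley} holds with $K\asymp q^{\nu_0-\nu}$. Since $K/D\asymp h^{-\nu}$, the theorem follows from \eqref{eq:gauss} and \eqref{eq:dudley}.\qed

\subsubsection{Proof of Theorem \ref{th:sharp}}

\begin{lemma}\label{lem:amp}
Let $\nu>1$ and $B(z,2\ell)\subset\Omega$. Suppose $\|u_j\|_\tau\le C_0A\ell^{1-\nu}$, and $|\nabla u_j|\ge A/2$ at some point of $B(z,\ell)$. Then $|u_j|\ge cA\ell$ on a ball of radius $c\ell$ in $B(z,2\ell)$, where $c=c(C_0)>0$. If $A\ell$ is large enough and $r\le\min(1,r_{j,1})$, then $Q\gtrsim r^{\nu_0}A\ell$ on this ball.
\end{lemma}

\begin{proof}
The function $g=u_j(z+\ell\,\cdot)/(A\ell)$ has bounded $H^\tau$ seminorm. Since $\nu>1$, on $B_2$ it is the sum of a polynomial of degree less than $\tau$ and a function bounded in $C^{1+\epsilon}$. If the polynomial is large, then $|g|\ge1$ on a ball of fixed radius. Otherwise $g$ is bounded in $C^{1+\epsilon}$, and the first claim follows because $|\nabla g|\ge1/2$ at a point of $B_1$. For the second claim, let $f_j=\chi(4(\cdot-x_j)/r)$. Then $\|f_j\|_{\tau_0}\asymp r^{-\nu_0}$ and $|\lambda_x(f_j)|\ge|u_j(x)|-1$.
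\end{proof}

Let $k=m+1$ and $\varepsilon=Kq^\nu\ell^{1-\nu}$, where $K$ is a large constant. If $q/\ell$ is small, then $\varepsilon\le q$. Choose $\asymp\ell^{-d}$ disjoint balls $B(z,2\ell)\subset\Omega$, and a maximal $\ell$-separated subset of the rest of $\Omega$. In each ball add the points
\[
z+iq\mathbf e_1\quad(0\le i<k),\qquad\quad x_j=z+kq\mathbf e_1+\varepsilon\mathbf e_2 .
\]
This design has $h\asymp\ell$ and $\rho\asymp\rho_\nu\asymp\ell/q$. The upper bound is Theorem \ref{th:over}.

The function $\varepsilon^{-1}(y-z)_2\,\chi((y-z)/\ell)$ agrees with $u_j$ on $X$. Hence $\|u_j\|_\tau\le C_0\varepsilon^{-1}\ell^{1-\nu}$, with $C_0$ independent of $K$. Since $k>\nu$, the $k$th difference of any $g\in H^\tau$ with step $q\mathbf e_1$ is $O(q^\nu\|g\|_\tau)$. For $u_j$ at $z$, this difference equals $u_j(z+kq\mathbf e_1)$. So $|u_j(z+kq\mathbf e_1)|\le CC_0/K\le1/2$. As $u_j(x_j)=1$, we have $|\nabla u_j|\ge1/(2\varepsilon)$ somewhere between these two points.

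Lemma \ref{lem:amp}, with $A=1/\varepsilon$ and $r=q$, gives $Q\gtrsim D:=\ell^{\nu}q^{\nu_0-\nu}$ on a fixed fraction of each ball. This proves the lower bound for $p<\infty$.

For $p=\infty$, normalize the bumps $f_j$ of the lemma in $H^{\tau_0}$, one for each cluster, and pick $y_j$ with $|\lambda_{y_j}(f_j)|\ge cD$. By (F3) and Theorem \ref{th:over}, $\sum_i\lambda_{y_j}(f_i)^2\lesssim Q(y_j)^2\lesssim D^2$. So for each $j$, all but a bounded number of indices $i$ satisfy $|\lambda_{y_j}(f_i)|\le cD/2$, and for these $\|\lambda_{y_i}-\lambda_{y_j}\|_{-\tau_0}\ge cD/2$. We can therefore select $\asymp\ell^{-d}$ points with this mutual separation. Sudakov's inequality gives $\cE_\infty\gtrsim D\log^{1/2}(1/\ell)$.\qed

\subsection{The local estimate}

Condition \ref{C4} is assumed from now on, except in the proofs of Theorem \ref{th:rand}(a) and (c). For $0\le\kappa\le1$ let $L_\kappa=(\kappa^2-\Delta)^\tau$ and $a_\kappa(u,v)=\langle L_\kappa u,v\rangle$. Then
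\begin{equation}\label{eq:scale}
a(u,v)=r^{-2\nu}a_r\big(u(x+r\,\cdot),v(x+r\,\cdot)\big).
\end{equation}

\subsubsection{A Caccioppoli inequality}
The derivatives of order $j$ of the symbol of $L_\kappa$ are $O((\kappa+|\xi|)^{2\tau-j})$. By a dyadic decomposition, the convolution kernel of $L_\kappa$ is smooth off the origin, and its derivatives of order $j$ are $O(|y|^{-d-2\tau-j})$, uniformly in $\kappa$. Hence $a_\kappa(w,v)$ is defined whenever $v\in H^\tau$ has compact support, $w\in H^\tau_{\rm loc}$, and
\[
T(w):=\int|w(y)|(1+|y|)^{-d-2\tau}\,dy<\infty .
\]
Since $2\tau>1$, the gradient of the symbol is $O((1+|\xi|)^{2\tau-1})$. By Peetre's and Young's inequalities, the commutator of $L_\kappa$ with any function in $C_c^\infty$ maps $H^s$ to $H^{s-2\tau+1}$, uniformly in $\kappa$. Now
\[
L_\kappa(\chi w)-\chi L_\kappa w=[L_\kappa,\chi](\tilde\chi w)-\chi L_\kappa((1-\tilde\chi)w),
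\]
and every derivative of the last term is $O(T(w))$. Thus
\begin{equation}\label{eq:comm}
|a_\kappa(\chi w,v)-a_\kappa(w,\chi v)|\lesssim\big(\|\tilde\chi w\|_s+T(w)\big)\|v\|_{2\tau-1-s}.
\end{equation}
Taking $v=\chi w$ and $s=\tau-1/2$, and using (F2), we obtain
\begin{equation}\label{eq:cacc}
\|\chi w\|_\tau^2\lesssim|a_\kappa(w,\chi^2w)|+\big(\|\tilde\chi w\|_{\tau-1/2}+T(w)\big)\|\chi w\|_\tau .
\end{equation}

\subsubsection{A Liouville theorem}

\begin{lemma}\label{lem:liou}
Let $E=\{y:y_d\le\psi(y_1,\dots,y_{d-1})\}$ with $\psi$ Lipschitz. Suppose $w\in H^\tau_{\rm loc}$ vanishes on $E$, satisfies $\|\chi\,w(R\,\cdot)\|_\tau\le CR^\gamma$ for $R\ge1$, and has $a_0(w,v)=0$ for all $v\in C_c^\infty(E^c)$. If $0<\gamma<\nu+1/2$, or if $E$ is a half-space and $0<\gamma<\tau$, then $w=0$.
\end{lemma}

\begin{proof}
By upward translation and mollification, $a_0(w,v)=0$ for every compactly supported $v\in H^\tau$ vanishing on $E$.

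\textbf{Step 1.} Suppose $\gamma<\nu+1/2$, and fix $t>0$. For large $R$ put
\[
w_R=R^{-\gamma}w(R\,\cdot),\qquad g=\chi w_R,\qquad v=g-g(\cdot-t\mathbf e_d/R).
\]
Then $\|\tilde\chi w_R\|_\tau+T(w_R)\lesssim1$. Also $v$ vanishes on $E/R$, so $a_0(w_R,\chi v)=0$. By translation invariance and \eqref{eq:comm} with $s=\tau$,
\[
a_0(v,v)=2a_0(g,v)\lesssim\|v\|_{\tau-1}\lesssim t/R .
\]
The function $R^\gamma v(\cdot/R)$ equals $w-w(\cdot-t\mathbf e_d)$ on $B_{R/2}$. Its squared $H^\tau$ seminorm is $O(tR^{2\gamma-2\nu-1})$, which tends to zero. So $w-w(\cdot-t\mathbf e_d)$ is a polynomial. It vanishes on $E$, hence everywhere. As $t$ is arbitrary, $w=0$.

\textbf{Step 2.} Let $E=\{y_d\le0\}$ and $\nu+1/2\le\gamma<\tau$. By induction in steps of $1/2$, starting from Step 1, we may assume the lemma for the exponent $\gamma-1/2$. For $t\perp\mathbf e_d$ put $w'=w(\cdot+t)-w$. Then $w'$ vanishes on $E$ and solves the same equation. For $R\ge1$ we have $\|\tilde\chi\,w'(R\,\cdot)\|_{\tau-1/2}\le C_tR^{\gamma-1/2}$. Summing over dyadic annuli gives the same bound for $T(w'(R\,\cdot))$. By \eqref{eq:cacc}, $\|\chi\,w'(R\,\cdot)\|_\tau\le C_tR^{\gamma-1/2}$, so $w'=0$.

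Thus $w$ depends only on $y_d$. Testing against product functions and integrating out $y_1,\dots,y_{d-1}$ shows that it satisfies the hypotheses in dimension one, with the same $\tau$. In that dimension the threshold of Step 1 is $(\tau-1/2)+1/2=\tau$. Hence $w=0$.
\end{proof}

\subsubsection{Proof of Proposition \ref{pr:loc}}
We have $W(Rr)\le R^{\gamma'}W(r)$ for $R\ge1$, so we may take $\ell=r_0$. Let $A$ be the expression in braces, and put
\[
N(r)=\|\chi\,u(x+r\,\cdot)\|_\tau,\qquad S=\max_{r_0\le r\le1}N(r)/W(r).
\]
Since $|u(x)|\lesssim N(r_0)$, it suffices to prove $S\lesssim A$ for some $\eta$. If this fails, there is a sequence of data $(x,X,r_0,u)$ with $\eta\to0$ and $A/S\to0$. We suppress its index.

Let $r$ attain the maximum. Since $N(r)\lesssim r^{-d/2}A$ and $W(r)\gtrsim r^{\gamma'}$, we have $r\to0$. The function $w=u(x+r\,\cdot)/N(r)$ satisfies
\begin{equation}\label{eq:growth}
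\|\chi w\|_\tau=1,\qquad \|\chi\,w(R\,\cdot)\|_\tau\le\frac{W(Rr)}{W(r)}\le R^{\gamma'}\quad(1\le R\le1/r).
\end{equation}
It follows that $|w(y)|\lesssim(1+|y|)^{\gamma'}$; for $|y|>1/r$ use $\|u\|_{L_\infty}\lesssim A$. Fix $R\ge1$. If $v$ is supported in $B_R$ and vanishes on $(X-x)/r$, then \eqref{eq:scale} gives
\begin{equation}\label{eq:small}
|a_r(w,v)|\le\frac{r^\nu M(Rr)}{N(r)}\|v\|_\tau\le R^{\gamma'}\frac AS\|v\|_\tau=o(1)\|v\|_\tau .
\end{equation}

Along a subsequence, $w\to w_\infty$ weakly in $H^\tau_{\rm loc}$, strongly in $H^{\tau-1/2}_{\rm loc}$, and locally uniformly. By \eqref{eq:dense}, each $y\in(\Omega-x)/r$ is within $\eta\max(1,|y|)$ of a zero of $w$. So $w_\infty=0$ if $b(x)/r\to\infty$.

Otherwise we may assume that $b(x)/r$ is bounded. By the Arzel\`a--Ascoli theorem, a subsequence of the sets $(\Omega-x)/r$ converges locally to a rotated Lipschitz subgraph $E$, which is a half-space if $\partial\Omega$ is $C^1$. The limit $w_\infty$ vanishes on $E$. Since $b(x)/r$ is bounded, $W(Rr)/W(r)\le CR^\gamma$, so $w_\infty$ has growth exponent $\gamma$ by \eqref{eq:growth}. For $v\in C_c^\infty(E^c)$ we have $L_rv\to L_0v$ pointwise and $|L_rv|\lesssim(1+|y|)^{-d-2\tau}$. As $\gamma'<2\tau$, dominated convergence and \eqref{eq:small} give $a_0(w_\infty,v)=0$. By Lemma \ref{lem:liou}, $w_\infty=0$ in this case too.

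Hence $\|\tilde\chi w\|_{\tau-1/2}+T(w)\to0$. By \eqref{eq:cacc} and \eqref{eq:small} with $v=\chi^2w$, we get $\|\chi w\|_\tau\to0$. This contradicts \eqref{eq:growth}.\qed

\medskip
We record two consequences of the form of $W$. For $\beta\le\gamma'$ we have $W(\ell)\le\ell^\beta(\ell+b(x))^{\gamma-\beta}$. Therefore
\begin{equation}\label{eq:Wp}
\|W(\ell)\|_{L_p(\Omega)}\lesssim\ell^\beta\qquad\text{if }\beta<\min(\gamma+1/p,\gamma').
\end{equation}
Also $1/W(r)\asymp r^{-\gamma}+r^{-\gamma'}b(x)^{\gamma'-\gamma}$. Summing geometric series gives
\begin{equation}\label{eq:Wsum}
\sum_{r=2^k\ell\lesssim1,\ k\ge0}\frac{r^\beta}{W(r)}\lesssim1+\frac{\ell^\beta}{W(\ell)}\qquad\text{if }\beta<\gamma',\ \beta\ne\gamma .
\end{equation}

\subsection{Undersmoothed correlation functions}

Let $V_\Omega=\{v\in H^\tau:v=0\text{ on }\Omega\}\subset V_X$. For $f\in H^\tau$, let $U$ be the $a$-orthogonal projection of $f$ onto $V_\Omega$, and put
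\[
F=f-U,\qquad w=e_f-U.
\]
Then $F$ is orthogonal to $V_\Omega$, $w$ is the projection of $F$ onto $V_X$, and $w=e_f$ on $\Omega$.

\subsubsection{Proof of Theorem \ref{th:under}(a)}

\begin{lemma}\label{lem:half}
Put $N_f=(\|f\|_\tau\|f\|_{\tau+1})^{1/2}$. For $0<t\le1$,
\[
\|w\|_\tau^2\lesssim N_f\big(t^{1/2}\|w\|_\tau+t^{1/2-\tau}\|e_f\|_{L_2(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Write $U=\sum_i\zeta_iU$ with finitely many smooth cutoffs. Each $\zeta_i$ is supported in a boundary chart, except one that vanishes near $\Omega$ and equals $1$ near infinity. For each $i$ there is an open cone such that $v=\zeta_iU-(\zeta_iU)(\cdot-y)$ lies in $V_\Omega$ for all small $y$ in the cone. For such $y$,
\[
\|v\|_\tau^2=2a(\zeta_iU,v)=2a(f,\zeta_iv)+2\langle[L,\zeta_i]U,v\rangle\lesssim\|f\|_{\tau+1}\|v\|_{\tau-1}\lesssim|y|N_f^2 .
\]
Every vector is a difference of two vectors of comparable length in the cone. Also $\|f-f(\cdot-y)\|_\tau\lesssim|y|^{1/2}N_f$. Hence $\|F-F(\cdot-y)\|_\tau\lesssim|y|^{1/2}N_f$ for all $y$.

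Split $F=F_1+F_2$ into the frequencies below and above $1/t$. Then $\|F_2\|_\tau\lesssim t^{1/2}N_f$ and, since $\tau>1/2$, $\|LF_1\|_{L_2}\lesssim t^{1/2-\tau}N_f$. Let $\tilde w$ be the Stein extension of $w|_\Omega$; this extension operator is bounded on both $L_2$ and $H^\tau$. As $w-\tilde w\in V_\Omega$, we have $\|w\|_\tau^2=a(F,w)=a(F_1,\tilde w)+a(F_2,\tilde w)$. The lemma follows.
\end{proof}

Taking $t=h$ and using (F1) gives $\|w\|_\tau\lesssim h^{1/2}N_f$. By (F1) again,
\[
\|e_f\|_{L_2(\Omega)}\lesssim h^{\tau+1/2}N_f,\qquad \|e_f\|_{L_\infty(\Omega)}\lesssim h^{\nu+1/2}N_f .
\]
We have $Q(x)^2=\int|\lambda_x(e^{i\omega\cdot})|^2f_\Psi(\omega)\,d\omega$. Let $Q_j(x)^2$ be the part of this integral over $2^j\le1+|\omega|<2^{j+1}$. By \eqref{eq:basic}, the bands with $2^j>1/h$ contribute $O(h^{\nu_0})$ to $Q$.

For the other bands, apply the $L_2$ bound to $e^{i\omega\cdot}$ times a fixed cutoff. Apply the $L_\infty$ bound, by duality, to functions with spectrum in the band and $\|f\|_{\tau_0}\le1$. This gives
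\[
\|Q_j\|_{L_2(\Omega)}\lesssim2^{-j\nu_0}(2^jh)^{\tau+1/2},\qquad \|Q_j\|_{L_\infty(\Omega)}\lesssim2^{-j\nu_0}(2^jh)^{\nu+1/2}.
\]
By H\"older's inequality, $\|Q_j\|_{L_p(\Omega)}\lesssim2^{-j\nu_0}(2^jh)^{\nu+1/2+d/p}$. Sum over $j$, and use \eqref{eq:gauss} or \eqref{eq:dudley}.\qed

\subsubsection{Boundary regularity}
We use two results of Grubb \cite[Proposition 1 and Theorem 2]{Grubb}. They apply to $L$, which has order $2\tau$, type $\tau$ and factorization index $\tau$. Let $G$ be a bounded open set with $C^\infty$ boundary, and let $H^s_p$ denote the Bessel potential spaces.

\begin{enumerate}
\item[(G1)] If $g$ vanishes outside $\overline G$, and near $\partial G$ is $\dist(\cdot,G^c)^\tau$ times a smooth function, and is smooth in $G$, then $(Lg)|_G\in C^\infty(\overline G)$.
\item[(G2)] Let $1<p<\infty$, $s\ge\tau$ and $\sigma>\tau-1+1/p$. Suppose $g\in H_p^\sigma$ is supported in $\overline G$, and $Lg$ agrees in $G$ with an element of $H_p^{s-2\tau}$. Then $g$ belongs to H\"ormander's space $H_p^{\tau(s)}(\overline G)$.
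\end{enumerate}
The conclusion of (G2) means the following. The function $g$ is locally in $H_p^s$ inside $G$. In coordinates that flatten $G$ to $\{y_d>0\}$, each localization of $g$ equals $(\Xi+\partial_d)^{-\tau}g_1$. Here $\Xi=(1-\partial_1^2-\dots-\partial_{d-1}^2)^{1/2}$, and $g_1$ is the extension by zero of a function in $H_p^{s-\tau}(\{y_d>0\})$. In particular, $g\in H_p^\tau$.

\begin{lemma}\label{lem:U}
Let $\partial\Omega$ be $C^\infty$ and $s>\tau$. If $f\in C^s$ is supported in a fixed ball containing $\Omega$, then $|U|\lesssim\|f\|_{C^s}\dist(\cdot,\Omega)^\tau$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth cutoff equal to $1$ on that ball and supported in a larger ball $B$. Put $G=B\setminus\Omega$. The distribution $LF$ is supported in $\Omega$, and $\Phi$ is smooth and rapidly decreasing away from $0$. So $(1-\zeta)U=-(1-\zeta)F$ is a Schwartz function.

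Thus $g=\zeta U\in H^\tau$ is supported in $\overline G$, and $Lg$ agrees in $G$ with $Lf-L((1-\zeta)U)$. The latter lies in $H_p^{s'-2\tau}$ for all $1<p<\infty$ and $s'<s$. Start from $p=2$. If $g\in H_p^\tau$ and $p_1>p$ satisfies $d(1/p-1/p_1)<1/2$, then the Sobolev embedding allows us to apply (G2) with $p_1$. After finitely many steps, (G2) applies with $s'-\tau>d/p$, and then $g_1$ is bounded. Finally,
\[
(\Xi+\partial_d)^{-\tau}g_1=\frac1{\Gamma(\tau)}\int_0^{y_d}t^{\tau-1}e^{-t\Xi}g_1(\cdot,y_d-t)\,dt=O(y_d^\tau),
\]
because $e^{-t\Xi}$ is a contraction on $L_\infty$. So $U/\dist(\cdot,\Omega)^\tau$ is bounded outside $\Omega$. The closed graph theorem gives the norm estimate.
\end{proof}

\subsubsection{Proof of Proposition \ref{pr:det}}
The error on $\Omega$ depends only on $f|_\Omega$, so we may multiply $f$ by a fixed cutoff. Normalize $\|f\|_{C^s}\le1$ in (i) and $\|f\|_{\tau_0}\le1$ in (ii). In (ii), $\|f\|_{C^s}\lesssim1$ for any $s\in(\tau,\nu_0)$. The kernel of $L^{1/2}$ is $O(|y|^{-d-\tau})$. With (F2), this shows that
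\begin{equation}\label{eq:L1}
\|L^{1/2}v\|_{L_1}\lesssim h^{d/2}\|v\|_\tau\quad\text{if $v$ is supported in a ball of radius $O(h)$.}
\end{equation}

\textbf{Step 1: localization.} Let $\{z_k\}$ be a maximal $h$-separated subset of $\Omega$. Choose $\psi_k\in C_c^\infty(B(z_k,2h))$, with derivatives of order $j$ of size $O(h^{-j})$, such that $\psi=\sum\psi_k$ equals $1$ on $\Omega$. The set $\Omega$ fills a fixed fraction of $B^k=B(z_k,3h)$. So the Poincar\'e inequality gives
\[
\|\psi_kv\|_\tau\lesssim h^{-\tau}\|v\|_{L_2(\Omega\cap B^k)}+|v|_{H^\tau(B^k)}.
\]
By (F1)--(F3), every $v\in V_X$ satisfies
\begin{equation}\label{eq:part}
\sum_k\|\psi_kv\|_\tau^2\lesssim\|v\|_\tau^2,\qquad \|\psi v\|_\tau+h^{-\tau}\|\psi v\|_{L_2}\lesssim\|v\|_\tau .
\end{equation}
Since $(1-\psi)v\in V_\Omega$, we have $a(w,v)=a(F,\psi v)$. Hence $w=u^f-u^U$, where $u^f,u^U\in V_X$ are defined by
\[
a(u^f,v)=a(f,\psi v),\qquad a(u^U,v)=a(U,\psi v)\qquad(v\in V_X).
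\]
We apply Proposition \ref{pr:loc} to each of them, with $\ell=h$. The bounds on $M(r)$ below, with $r\asymp1$, also bound their $H^\tau$ norms.

\textbf{Step 2: the local energy of $U$.} We claim that
\begin{equation}\label{eq:Uk}
|a(U,\psi_kv)|\lesssim h^{d/2}\Big(\frac{h}{h+b(z_k)}\Big)^\tau\|\psi_kv\|_\tau .
\end{equation}
If $b(z_k)\ge4h$, Lemma \ref{lem:U} and the kernel bound give $|LU|\lesssim b(z_k)^{-\tau}$ on $B(z_k,2h)$. Then \eqref{eq:Uk} follows from (F2).

For the remaining $k$, let $r=4h$. For $z\in\R^d$ put $U_z=U(z+r\,\cdot)$ and $m_z=(r+\dist(z,\Omega))^\tau$, and let $N=\sup_z\|\chi U_z\|_\tau/m_z<\infty$. By Lemma \ref{lem:U}, $\|\tilde\chi U_z\|_{L_2}+T(U_z)\lesssim m_z$. The equation for $U$, the boundedness of $L^{1/2}f$, \eqref{eq:L1} and \eqref{eq:scale} give $|a_r(U_z,\chi^2U_z)|\lesssim r^\tau\|\chi U_z\|_\tau$. Covering the support of $\tilde\chi$ by unit balls shows that $\|\tilde\chi U_z\|_\tau\lesssim Nm_z$. Now \eqref{eq:cacc} and interpolation between $L_2$ and $H^\tau$ yield $N\le C_\epsilon+C\epsilon N$ for every $\epsilon>0$. Thus $N\lesssim1$.

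Consequently $|a_r(U_{z_k},g)|\lesssim r^\tau\|g\|_\tau$ for $g$ supported in $B_{1/2}$. Rescaling gives \eqref{eq:Uk}.

\textbf{Step 3: the term $u^U$.} By \eqref{eq:part}, \eqref{eq:Uk} and the Cauchy--Schwarz inequality, for $r\ge h$,
\[
M(r)^2\lesssim\sum_{|z_k-x|\le3r}h^d\Big(\frac h{h+b(z_k)}\Big)^{2\tau}\lesssim
\begin{cases}r^d(h/b(x))^{2\tau},&r\le b(x)/6,\\ hr^{d-1},&r>b(x)/6.\end{cases}
\]
The second case uses $2\tau>1$. In both cases $r^\nu M(r)\lesssim h^{1/2}W(r)$, with $\gamma=\tau-1/2$ and $\gamma'=2\tau-1/2$. Therefore
\[
|u^U(x)|\lesssim h^{1/2}W(h)=h^{2\tau}(h+b(x))^{-\tau}.
\]

\textbf{Step 4: the term $u^f$.} If $s>2\tau$, then $Lf$ is bounded, and \eqref{eq:part} gives $M(r)\lesssim h^\tau r^{d/2}$. So $r^\nu M(r)\lesssim h^{1/2}W(r)$ with the exponents of Step 3, and the same bound follows.

If $s<2\tau$, split $f=f_1+f_2$ smoothly at frequency $1/h$. Then $\|Lf_1\|_{L_\infty}\lesssim h^{s-2\tau}$ and $\|L^{1/2}f_2\|_{L_\infty}\lesssim h^{s-\tau}$. By (F2) and \eqref{eq:L1}, $|a(f,\psi_kv)|\lesssim h^{s-\tau+d/2}\|\psi_kv\|_\tau$. Hence $r^\nu M(r)\lesssim h^{s-\tau}r^\tau$, and the choice $\gamma=\gamma'=\tau-\epsilon$ gives $|u^f(x)|\lesssim h^{s-\epsilon}$. If $s=2\tau$, decrease $s$ slightly. This proves (i).

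For (ii), let $\theta=\nu_0-\nu$ and $\theta'=(\theta-\tau)_+<d/2$. If $v\in V_X$ is supported in $B(x,r)$, then \eqref{eq:part}, interpolation and (F2) give
\[
|a(f,\psi v)|\lesssim\|\psi v\|_{\tau-\theta}\lesssim h^{\theta-\theta'}r^{\theta'}\|v\|_\tau .
\]
The choice $\gamma=\gamma'=\nu+\theta'<\tau$ gives $|u^f(x)|\lesssim h^{\nu_0}$. Take the supremum over $f$.\qed

\subsubsection{Proof of Theorem \ref{th:under}(b)}
First let $\nu_0<\nu_p^*$; here a $C^1$ boundary suffices. Choose admissible exponents with $\nu_0<\min(\gamma+1/p,\gamma')$ and $\gamma\ne\nu_0$. Let $u=e_f$ with $\|f\|_{\tau_0}\le1$. For $v\in V_X$ we have $a(u,v)=a(f,v)\le\|v\|_{\tau-(\nu_0-\nu)}$. Since $\nu_0<2\tau$, (F2) gives $r^\nu M(r)\lesssim r^{\nu_0}$. By Proposition \ref{pr:loc} and \eqref{eq:Wsum},
\begin{equation}\label{eq:Qunder}
Q(x)\lesssim(r_0/\ell)^{\gamma'}\big(\ell^{\nu_0}+W(\ell)\big).
\end{equation}
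With $\ell=h$, \eqref{eq:Wp} gives $\|Q\|_{L_p(\Omega)}\lesssim h^{\nu_0}$. The claim follows from \eqref{eq:gauss} or \eqref{eq:dudley}.

Note that $\|\lambda_x\|_{-\tau_0}$ decreases as $\nu_0$ increases. So the preceding bound, with $\nu_0$ replaced by a number just below $\nu_p^*$, settles the critical cases.

Next let $\nu_0\ge\nu_p^*$ and $1/\tau<p<\infty$. By the same monotonicity we may assume $\nu_0=\tau+1/p<2\tau$. Apply Proposition \ref{pr:det}(ii) and the bound $\|(h+b)^{-\tau}\|_{L_p(\Omega)}\lesssim h^{1/p-\tau}$.

In the remaining cases $\nu_0>\nu_p^*$, and either $p=\infty$ or $p\tau<1$. Choose $s\in(\nu_p^*,\nu_0)$. By Kolmogorov's continuity criterion, $Z$ times a fixed cutoff has a $C^s$ norm with finite mean. Apply Proposition \ref{pr:det}(i) to each sample path. When $p\tau<1$, use also $\|b^{-\tau}\|_{L_p(\Omega)}<\infty$.\qed

\subsection{Proof of Theorem \ref{th:exact}}

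The upper bounds follow from Theorems \ref{th:over} and \ref{th:under}. Tuo and Wang prove that $\cE_p\gtrsim n^{-\nu_0/d}$ for $p<\infty$, and $\cE_\infty\gtrsim n^{-\nu_0/d}\sqrt{\log n}$, for every design \cite[proofs of Theorems 3.3 and 3.6 in the arXiv version]{TW}. For a fixed Schwartz function $f$ we have $|e_f|\lesssim Q$. By \eqref{eq:gauss}, it remains to find Schwartz functions whose errors are at least of order $n^{-2\tau/d}$ and $h^{\tau+1/p}$.

\textbf{Step 1: the interior bound.} Let $f=L^{-1}g$, where $g$ is smooth, supported in $\Omega$, and equal to $1$ on a ball. That ball contains $n$ disjoint balls of radius $cn^{-1/d}$ that avoid $X$. Let $v$ be the sum of bumps of height one on them. Then $a(e_f,v)=\int gv\gtrsim1$ and $\|v\|_\tau\lesssim n^{\tau/d}$. Therefore
\[
n^{-2\tau/d}\lesssim\|e_f\|_\tau^2=\int g\,e_f\lesssim\|e_f\|_{L_1(\Omega)}.
\]

\textbf{Step 2: the boundary bound in $L_2$.} Let $\partial\Omega$ be $C^\infty$ near $z_0$. Put $U=\zeta\dist(\cdot,\Omega)^\tau\in V_\Omega$, where the cutoff $\zeta$ has small support and equals $1$ near $z_0$. Apply (G1) to a smooth set $G\subset\Omega^c$ that coincides with $\Omega^c$ near $z_0$. It shows that $LU$ agrees on $\Omega^c$ with a Schwartz function, which we write as $Lf$. Since $C_c^\infty(\Omega^c)$ is dense in $V_\Omega$, $U$ is the projection of $f$ onto $V_\Omega$.

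The distribution $\Theta=L_0\big((y_d)_+^\tau\big)$ depends only on $y_d$ and is homogeneous of degree $-\tau$. It is nonzero, because its Fourier transform in $y_d$ has modulus $c|\xi|^{\tau-1}$ for $\xi\ne0$. As $(d,\tau)\ne(1,1)$, its restriction to $B_1$ is neither zero nor a multiple of a point mass. So for each $y_0$ there is $\phi\in C_c^\infty(B_1)$ with $\phi(y_0)=0$ and $\langle\Theta,\phi\rangle=1$. By compactness, these functions can be taken from a bounded subset of a finite-dimensional space.

Let $t=q_X$. Choose $\asymp t^{1-d}$ disjoint balls $B(z,t)$ with centers on $\partial\Omega$ near $z_0$. Each contains at most one design point. Let $O_z$ be an orthogonal map taking $\mathbf e_d$ to the outer normal at $z$. Put $\phi_z(z+tO_zy)=\phi(y)$, with $\phi$ chosen as above so that $\phi_z\in V_X$. As $t\to0$, we have $t^{-\tau}U(z+tO_zy)\to(y_d)_+^\tau$ uniformly in $z$, with the majorant $C|y|^\tau$. By \eqref{eq:scale} and dominated convergence,
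\[
a(U,\phi_z)=t^{d-\tau}(1+o(1)),\qquad a(f,\phi_z)=O(t^d).
\]
For $v=\sum_z\phi_z$ we get $|a(w,v)|=|a(F,v)|\gtrsim t^{1-\tau}$, while $\|v\|_\tau\lesssim t^{1/2-\tau}$ by (F3). Thus $\|w\|_\tau\gtrsim q_X^{1/2}$.

Apply Lemma \ref{lem:half} with its parameter equal to a small multiple of $q_X$, and absorb the first term. This gives $\|e_f\|_{L_2(\Omega)}\gtrsim q_X^{\tau+1/2}\asymp h^{\tau+1/2}$, which proves (b).

\textbf{Step 3: other values of $p$.} If $\partial\Omega$ is $C^\infty$, Proposition \ref{pr:det}(i) gives $|e_f|\lesssim h^{2\tau}(h+b)^{-\tau}$. The integral of $e_f^2$ over $\{b>Kh\}$ is therefore $O(K^{1-2\tau}h^{2\tau+1})$. For a large fixed $K$, Step 2 shows that the integral over $\{b\le Kh\}$ is $\gtrsim h^{2\tau+1}$. This layer has volume $O(h)$, and $|e_f|\lesssim h^\tau$ on it. So $|e_f|\gtrsim h^\tau$ on a set of volume $\gtrsim h$. Hence $\|e_f\|_{L_p(\Omega)}\gtrsim h^{\tau+1/p}$ for all $p$, which proves (a).\qed

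\subsection{Proof of Theorem \ref{th:rand}}

Put $\ell=n^{-1/d}$. A covering argument gives $h=O_\PP(\ell\log^{1/d}n)$. When $\nu>\nu_0$, put $Y_j=A_j(\ell)^{1-\nu_0/\nu}$, and fix $s\in[1,\alpha)$. Then
\[
Y_j^s\le\prod_{i\ne j}\max\big(1,\ell/|x_i-x_j|\big)^{ds/\alpha}.
\]
Given $x_j$, the factors are independent, and each has mean at most $1+C/n$ because $ds/\alpha<d$. Hence
\begin{equation}\label{eq:mom}
\E(Y_j^s\mid x_j)\lesssim1 .
\end{equation}

\textbf{Part (a).} By \eqref{eq:mom}, $\max_jY_j=O_\PP(n^{1/s})$. Since $A_j(h)\le\max(1,h/\ell)^\nu A_j(\ell)$, we have $\rho_\nu^{\nu-\nu_0}\le\max(1,h/\ell)^{\nu-\nu_0}\max_jY_j$. Apply Theorem \ref{th:over} conditionally on $X$, with $s$ close to $\alpha$.

\textbf{Part (b).} Let $r_0=r_0(x)$ be the smallest number $r_0\ge\ell$ for which \eqref{eq:dense} holds, and put $H=(r_0/\ell)^{\gamma'}$. We work on the event $\{h\le\min(h_0,\eta)\}$, whose probability tends to one and on which $r_0\le1$.

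Suppose $r_0>t\ell$, where $t\ge1$. Then for some $R=2^kt\ell$ with $k\ge0$, a ball of radius $\eta R/2$ centered in $\Omega\cap\overline{B}(x,R)$ contains no design point. This ball contains one of $O(1)$ fixed balls of radius $\eta R/4$ centered in $\Omega$. A union bound gives $\PP(r_0>t\ell)\lesssim\exp(-ct^d)$. So all moments of $H$ are bounded, uniformly in $x$ and $n$.

By \eqref{eq:gauss} and Markov's inequality, it suffices to prove $\E\|Q\|_{L_p(\Omega)}^p\lesssim\ell^{p\nu_0}$ on our event. For $\nu\le\nu_0<\nu_p^*$, this follows from \eqref{eq:Qunder} and \eqref{eq:Wp}.

Now let $\nu>\nu_0$, and take $\gamma\ge\nu$, so that $r^\nu/W(r)$ is nonincreasing. Put $R_k=2^k\ell$ and
\[
\chi_0=\chi\Big(\frac{\cdot-x}{\ell}\Big),\qquad \chi_k=\chi\Big(\frac{\cdot-x}{R_k}\Big)-\chi\Big(\frac{\cdot-x}{R_{k-1}}\Big)\quad(k\ge1).
\]
Only indices with $R_k\lesssim1$ matter. Proposition \ref{pr:loc}, with the trivial bound $M(r)\le\|u\|_\tau$, gives $\|\lambda_x\|_{-\tau}\lesssim H\ell^\nu$.

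For $k\ge1$, let $\|g\|_{\tau,\ell}\le1$ and $u=e_{\chi_kg}$. Then $\|\chi_kg\|_\tau\lesssim1$, so $M(r)\lesssim1$. For $r\le R_k/4$, the ball $B(x,r)$ is at distance at least $R_k/4$ from the support of $\chi_k$. The kernel bound and (F2) then give $r^\nu M(r)\lesssim R_k^\nu(r/R_k)^{2\tau}$. So the expression in braces in Proposition \ref{pr:loc} is $O(R_k^\nu/W(R_k))$. As $\chi_k\mu_x=-\chi_k\lambda_x$ for $k\ge1$ and $\chi_0\mu_x=\delta_x-\chi_0\lambda_x$, we obtain
\[
\|\chi_k\mu_x\|_{-\tau,\ell}\lesssim HR_k^\nu\,\frac{W(\ell)}{W(R_k)}\qquad(k\ge0).
\]
Let $Y^{(k)}$ be the maximum of $1$ and the $Y_j$ with $|x_j-x|\le2R_k$. Use \eqref{eq:split} with $t=\ell$ and $r=1$, and apply Lemma \ref{lem:bern} to each $\chi_k\mu_x$. This gives
\[
Q(x)\lesssim\ell^{\nu_0}H\sum_k\Big(\frac{R_k}\ell\Big)^\nu\frac{W(\ell)}{W(R_k)}\,Y^{(k)}.
\]

Take $p<s<\alpha$, and put $\beta=\nu+d/s$. By \eqref{eq:mom}, $\E(Y^{(k)})^s\lesssim(R_k/\ell)^d$. If $\beta<\gamma'$ and $\beta\ne\gamma$, then the H\"older and Minkowski inequalities and \eqref{eq:Wsum} give
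\[
\big(\E\,Q(x)^p\big)^{1/p}\lesssim\ell^{\nu_0}\big(1+\ell^{-\beta}W(\ell)\big).
\]
By \eqref{eq:Wp}, we are done if also $\beta<\gamma+1/p$. Since $\beta<\nu+d<2\tau$, suitable $s,\gamma,\gamma'$ exist whenever
\[
d/\alpha<\tau_\Omega-\nu+1/p .
\]
Recall that $d/\alpha<1$. So this inequality holds if $p\le2$, and it holds if $d\ge2$ and $\partial\Omega$ is $C^1$. For $d=1$ it follows from $p<\alpha$.

\textbf{Part (c).} Fix $\asymp n$ disjoint balls $B(z,2\ell)\subset\Omega$. Call a ball good if it contains exactly two design points, both in $B(z,\ell)$, at a distance $r\in[\ell^2/2,\ell^2]$. A given ball is good with probability $\asymp1/n$, and two given balls are both good with probability $O(n^{-2})$. By the second moment method, a good ball exists with probability bounded away from zero.

Let $x_j$ be one of the two points of a good ball. On $X$, the function $u_j$ agrees with an affine function of slope $1/r$ times $\chi((\cdot-z)/\ell)$. So $\|u_j\|_\tau\lesssim r^{-1}\ell^{1-\nu}$. Also $|\nabla u_j|\ge1/r$ somewhere between the two points. Lemma \ref{lem:amp} gives $Q\gtrsim\ell^{2\nu_0-1}$ on a set of volume $\asymp\ell^d$. Thus, conditionally on $X$,
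\[
\cE_p\gtrsim\ell^{\nu_0}\,\ell^{\,d/p-(1-\nu_0)},
\]
and the last factor tends to infinity. By the Paley--Zygmund inequality and the equivalence of Gaussian moments, $\|e_Z\|_{L_p(\Omega)}\ge\cE_p/2$ with conditional probability bounded away from zero. This proves (c).\qed

\end{document}
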